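\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\rd}{{\rm d}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rigidity with prescribed second fundamental forms]{Rigidity of projective manifolds with prescribed second fundamental forms}
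\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffiths and Harris asked whether second-order invariants determine a projective submanifold of codimension two. We study this problem for the field of second fundamental forms in every codimension $c\geq2$. Our main result is that a nonsingular nondegenerate variety of dimension $n\geq4c$ is determined by this field, on any small open set and among all germs of submanifolds, unless it contains a characteristic hypersurface. In particular, a general complete intersection with $n\geq 2c+3$ is so determined if and only if it is not an intersection of two quadrics. Exceptions occur in every codimension and multidegree: we construct nonsingular complete intersections that can be deformed without changing their second fundamental forms, using Dunkl connections on hyperplane arrangements. This answers negatively a question of Jeong on refined moduli maps. Finally, for equations of equal degrees, we show that this construction gives all non-projective morphisms preserving second fundamental forms.
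\end{abstract}

\maketitle

\section{Introduction}

The projective second fundamental form of an $n$-dimensional complex submanifold $M\subset\BP^{n+c}$ attaches to each point $x$ a linear system $|II|_x$ of quadrics on $T_x(M)$. For a hypersurface this is at most a conformal structure, and the rigidity theorem of Fubini and Cartan (see \cite{JM}) uses invariants of order three. From codimension two on, $|II|_x$ has moduli. Griffiths and Harris asked whether these moduli determine a submanifold of codimension two (\cite[p.~451]{GH}, as formulated in \cite[Question 1.1]{Je}).

Jeong \cite{Je} showed that they do not, already for nonsingular intersections of two quadrics. The same paper proves that, for $n>4$, a refined moduli map distinguishes these varieties from one another, and asks whether this extends to other complete intersections of codimension two. Both moduli maps are computed from the field $x\mapsto|II|_x$. So the underlying problem is whether this field determines the submanifold.

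\begin{definition}
A biholomorphic map $f:M\to M'$ between submanifolds of $\BP^{n+c}$ \emph{preserves second fundamental forms} if $(\rd_xf)^*|II|_{f(x)}=|II|_x$ for all $x\in M$. A nonsingular variety $X\subset\BP^{n+c}$ is \emph{$II$-rigid} if every such map, from a connected Euclidean open subset of $X$ onto any submanifold $M'\subset\BP^{n+c}$, is the restriction of a projective automorphism.
\end{definition}

\begin{question}\label{q.main}
Which nonsingular projective varieties of codimension $c\geq2$ are $II$-rigid?
\end{question}

The closest earlier results concern homogeneous varieties or varieties with many lines. Landsberg \cite{La2} and Hwang--Yamaguchi \cite{HY} characterized Hermitian symmetric spaces other than quadrics by their fundamental forms. Landsberg--Robles \cite{LR} characterized intersections of two quadrics by a condition of order three. The Cartan--Fubini type theorem of Hwang--Mok \cite{HM} extends $f$ when both $M$ and $M'$ lie in suitable Fano manifolds, for example in nonsingular intersections of two quadrics \cite[Theorem 1.3]{Je}. Our answer requires neither symmetry nor rational curves, and it assumes nothing about $M'$.

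\begin{definition}\label{d.char}
A nonzero covector $\theta\in T_x^*(X)$ is \emph{characteristic} if there is a nonzero $e\in T_x(X)$ with $II(e,v)=0$ for all $v\in\Ker\theta$. A \emph{characteristic hypersurface} is a nonempty locally closed complex submanifold of codimension one in $X$ whose nonzero conormal vectors are all characteristic.
\end{definition}

\begin{theorem}\label{t.main}
Let $X\subset\BP^{n+c}$ be a nonsingular nondegenerate variety of dimension $n$ and codimension $c\geq2$. Assume that $n\geq4c$, or that $X$ is a complete intersection and $n\geq2c+3$. If $X$ contains no characteristic hypersurface, then $X$ is $II$-rigid.
\end{theorem}

The hypothesis is mild. For $c=2$, a nonsingular pencil of quadrics has $n$ characteristic hyperplanes, and a characteristic hypersurface must be tangent to one of them at each such point. For $c\geq3$, it suffices that, outside a subset of codimension two, $II(e,\cdot)$ has rank at least two for all $e\neq0$. We deduce the following, treating the multidegrees $(2,d)$ by a direct computation.

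\begin{theorem}\label{t.general}
(i) Let $c\geq2$, $n\geq2c+3$ and $2\leq d_1\leq\dots\leq d_c$. A general complete intersection of multidegree $(d_1,\dots,d_c)$ in $\BP^{n+c}$ is $II$-rigid if and only if $(d_1,\dots,d_c)\neq(2,2)$.

(ii) Let $Y$ be any nonsingular nondegenerate projective variety of codimension $c\geq3$. A general linear section $X$ of $Y$ with $4c\leq\dim X\leq\dim Y-2c+1$ is $II$-rigid.
\end{theorem}

The hypothesis of Theorem \ref{t.main} cannot be dropped. In Section \ref{s.dunkl} we define complete intersections \emph{of Dunkl type}. They are attached to hyperplane arrangements carrying a pencil of flat logarithmic connections. They include all complete intersections of diagonal forms $\sum_i a_ix_i^{d}$.

\begin{theorem}\label{t.dunkl}
A nonsingular complete intersection of Dunkl type with $n\geq c+3$ is not $II$-rigid. It has a one-parameter family of non-projective local maps $f_t$ preserving second fundamental forms.
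\end{theorem}

The deformed submanifold can again lie in a nonsingular projective variety. For distinct $\lambda_i$ and an integer $t\geq2$, the map $[x_i]\mapsto[x_i^t]$ gives a morphism
\begin{equation}\label{e.fermat}
\Big\{\sum x_i^{2t}=\sum\lambda_ix_i^{2t}=0\Big\}\longrightarrow\Big\{\sum x_i^{2}=\sum\lambda_ix_i^{2}=0\Big\}
\end{equation}
that preserves second fundamental forms where all $x_i\neq 0$. Hence the theorem on refined moduli maps \cite[Theorem 1.4]{Je} does not extend to the class of nonsingular complete intersections of codimension two, and no further refinement built from the field $|II|$ can repair this. Our last result is a converse for such morphisms.

\begin{theorem}\label{t.morphism}
Let $X,X'\subset\BP^{n+c}$ be nonsingular nondegenerate complete intersections of codimension $c\geq2$ and dimension $n\geq c+3$, where $X'$ is defined by equations of equal degrees. Let $f:X\to X'$ be a surjective morphism preserving second fundamental forms at general points. Then either $f$ comes from a projective automorphism, or $X$ is of Dunkl type and $f$ is one of the maps $f_t$.
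\end{theorem}

To prove Theorem \ref{t.main}, we follow the classical viewpoint of Wilczynski and regard an embedding as a linear system of differential equations. The equations for a second embedding with the same $|II|$ are nonlinear. The key step is that the leading term of the difference of the two systems satisfies a \emph{linear} system on $X$ (Proposition \ref{p.linear}). This is formally the cocycle condition in the Lagrangian de Rham complex of Sevenheck and van Straten \cite{SvS}. We show that its characteristic covectors are among those of Definition \ref{d.char}. The involutivity of characteristic varieties then lets us continue $f$ along every path outside a subset of codimension two. This takes the place of continuation along rational curves in \cite{HM}.

We do not obtain a complete answer to Question \ref{q.main}. In particular, we do not know whether every variety in the range of Theorem \ref{t.main} that fails to be $II$-rigid is of Dunkl type.

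\begin{notation}
We work over $\C$, and $V$ is a vector space of dimension $n+c+1$. The cone over $X\subset\BP V$ is $\widehat X\subset V\setminus\{0\}$, with tangent spaces $\widehat T\subset V$. Complete intersections are defined by equations of degrees at least two. For a function $F$ on a vector space, $F''$ and $F'''$ denote its second and third derivatives, viewed as symmetric multilinear forms.
\end{notation}

\section{Preliminaries}

Let $T$ and $N$ be the tangent and normal bundles of an $n$-dimensional submanifold of $\BP V$. We view the second fundamental form as a map $II:\Sym^2T\to N$ and put $q_\xi=\xi\circ II$ for $\xi\in N^*$. Let
\[
K=\Ker II\subset\Sym^2T,\qquad \rho(x)=\min\{\operatorname{rank}q_\xi\mid 0\neq\xi\in N_x^*\}.
\]
Thus $|II|=\{q_\xi\}$ is the annihilator of $K$. Pulled back to $\widehat T$, it is spanned by the second derivatives of local defining functions of the cone. For $\theta\in T^*$, let $\iota_\theta$ be the derivation of $\Sym T$ extending $\theta$, so that $\iota_\theta(uv)=\theta(u)v+\theta(v)u$.

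We use the following known facts about a nonsingular nondegenerate variety $X^n\subset\BP V$.
\begin{enumerate}
\item[(F1)] The fibers of the conormal map $\gamma:\BP(N^*)\to\BP V^*$ have dimension at most $c-1$ (Zak's theorem on tangencies \cite{Za}). For a complete intersection $\gamma$ is finite, because $N(-1)$ is ample.
\item[(F2)] If $n\geq2c-1$, then $H^0(X,\sO(1))=V^*$ \cite{Za}.
\item[(F3)] If $n>c$, then $X$ is simply connected \cite{BL}.
\end{enumerate}

The next lemma is a variant of Landsberg's rank restrictions \cite{La1}.

\begin{lemma}\label{l.rank}
Let $X$ be as above. Put $\delta=0$ if $X$ is a complete intersection and $\delta=c-1$ otherwise. The locus in $\BP(N^*)$ where $q_\xi$ has corank at least $\kappa$ has codimension at least $\kappa-\delta$. Hence $\rho\geq n-c-\delta$ outside a subset of codimension at least two in $X$.
\end{lemma}

\begin{proof}
The kernel of $\rd\gamma$ at $(x,[\xi])$ projects isomorphically onto $\Ker q_\xi$. So on a component $\Sigma$ of the locus, the fibers of $\gamma$ have dimension at least $\kappa-\operatorname{codim}\Sigma$. This is at most $\delta$ by (F1). If the image of $\Sigma$ in $X$ has codimension at most one, then $\operatorname{codim}\Sigma\leq c$, so $\kappa\leq c+\delta$.
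\end{proof}

\begin{lemma}\label{l.cubic}
Let $P$ be a symmetric trilinear form whose contractions $P(u,\cdot,\cdot)$ span a space of dimension at most $r$. Then all these contractions have rank at most $r$.
\end{lemma}

\begin{proof}
The kernel of $u\mapsto P(u,\cdot,\cdot)$ has codimension at most $r$, and it lies in the kernel of every contraction.
\end{proof}

\begin{lemma}\label{l.algebra}
(i) If $\rho\geq3$, then $\iota_\theta:K\to T$ is surjective for every $\theta\neq0$.

(ii) If $\rho\geq c+3$, then the multiplication $T\otimes K\to\Sym^3T$ is surjective.

(iii) Let $\rho\geq c+3$ and $a\in K^*$. Suppose that $\sum a(\sigma_i)u_i=0$ for every relation $\sum u_i\sigma_i=0$ with $u_i\in T$, $\sigma_i\in K$. Then $a=0$.
\end{lemma}

\begin{proof}
(i) If $\eta\in T^*$ annihilates the image, then the quadric $\theta\eta$, of rank at most two, lies in $|II|$. So $\eta=0$.

(ii) A cubic form annihilating $T\cdot K$ has all its contractions in $|II|$. They have rank at most $c$ by Lemma \ref{l.cubic}, so they vanish.

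(iii) Extend $a$ to a quadric $\bar a$. For each nonzero $\eta\in T^*$, the hypothesis gives a cubic form $P$ with $P(u\sigma)=\eta(u)a(\sigma)$ for $\sigma\in K$. Thus $P(u,\cdot,\cdot)\equiv\eta(u)\bar a$ modulo $|II|$. These contractions have rank at most $c+1$, so they vanish for $u\in\Ker\eta$. Hence $P\in\C\eta^3$ and $\bar a\in\C\eta^2+|II|$. Using two independent covectors $\eta$ and $\rho\geq3$, we get $\bar a\in|II|$.
\end{proof}

\section{Difference tensor of two embeddings}

In this section $M\subset\BP V$ is a submanifold with $\rho\geq c+3$ everywhere. In particular $K$ is a vector bundle.

\begin{definition}\label{d.admissible}
A homomorphism $A:K\to T$ is \emph{admissible} if there is a homomorphism $C_A:\Sym^3T\to N$ with
\[
C_A(u\sigma)=II(u,A\sigma)\qquad(u\in T,\ \sigma\in K).
\]
It is unique by Lemma \ref{l.algebra}(ii). Choose an extension $\bar A:\Sym^2T\to T$ of $A$ and define $B_u\in\End N$ by
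\begin{equation}\label{e.B}
C_A(us)=II(u,\bar As)+B_u\,II(s)\qquad(s\in\Sym^2T).
\end{equation}
The \emph{trace} of $A$ is the covector
\[
\tau_A(u)=\tr\big(v\mapsto\bar A(uv)\big)+\tr B_u .
\]
\end{definition}

Replacing $\bar A$ by $\bar A+h\circ II$, with $h:N\to T$, changes the two summands of $\tau_A(u)$ by $\tr(h\circ II(u,\cdot))$ and by its negative. So $\tau_A$ is well defined. For example, $\iota_\eta$ is admissible for every covector $\eta$, with
\begin{equation}\label{e.gauge}
C_{\iota_\eta}=II\circ\iota_\eta,\qquad\tau_{\iota_\eta}=(n+c+1)\eta .
\end{equation}

Let $L=\sO_M(1)$ and regard $V^*$ as a space of sections of $L$. For each section $\sigma$ of $K$ there is a unique differential operator $D_\sigma:L\to L$ of order at most two that has symbol $\sigma$ and annihilates $V^*$. Every operator of order at most two annihilating $V^*$ is of this form. Indeed, locally $M$ is a graph $(z,G(z))$ in an affine chart. Then $V^*$ is spanned by $1,z_i,G_b$, we have $II=G''$, and $D_\sigma=\sum\sigma^{ij}\partial_i\partial_j$.

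Let $f:M\to M'$ preserve second fundamental forms. Shrink $M$ and choose an isomorphism $f^*\sO_{M'}(1)\cong L$. The linear forms on $M'$ become a space $U$ of sections of $L$, of dimension $n+c+1$. If $U=V^*$, then $f$ is projective. The space $U$ defines operators $D'_\sigma$ with the same symbols $\sigma\in K$. In a local trivialization of $L$,
\begin{equation}\label{e.diff}
D'_\sigma=D_\sigma+A\sigma+a(\sigma),\qquad A\in\Hom(K,T),\quad a\in K^*.
\end{equation}
We call $A$ the \emph{difference tensor}. It does not depend on the trivialization.

Let $\{\,,\}$ be the Poisson bracket on $\Sym T$, that is, the symbol of the commutator of differential operators. On vector fields it is the Lie bracket, and $\{s,g\}=\iota_{\rd g}s$ for a function $g$.

\begin{proposition}\label{p.linear}
The isomorphism $f^*\sO_{M'}(1)\cong L$ can be chosen locally so that $A$ is admissible, $\tau_A=0$, and
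\begin{equation}\label{e.closed}
II\big(\{\sigma,A\sigma'\}+\{A\sigma,\sigma'\}\big)=C_A\big(\{\sigma,\sigma'\}\big)
\end{equation}
for all sections $\sigma,\sigma'$ of $K$. Moreover, $a$ is obtained from $A$ by a holomorphic linear differential operator that depends only on $M$ and the trivialization of $L$.
\end{proposition}

\begin{proof}
Let $\sum u_i\sigma_i=0$ be a relation among local sections of $T$ and $K$. The operator $\sum u_i\circ D_{\sigma_i}$ has order at most two and annihilates $V^*$. So it equals $D_{\sigma_0}$ for some section $\sigma_0$ of $K$. Likewise $\sum u_i\circ D'_{\sigma_i}=D'_{\sigma_0+\tilde\sigma}$, where $\tilde\sigma=\sum u_i\cdot A\sigma_i$ must be a section of $K$. By Lemma \ref{l.algebra}(ii) the relations form a vector bundle, so $A$ is admissible.

Subtracting the two identities gives
\[
\sum u_i\circ\big(A\sigma_i+a(\sigma_i)\big)=D_{\tilde\sigma}+A(\sigma_0+\tilde\sigma)+a(\sigma_0+\tilde\sigma).
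\]
The terms of order one express $\sum a(\sigma_i)u_i$ linearly in $A$ and its first derivatives, apart from the term $A\tilde\sigma$. Since $\tilde\sigma$ depends on $A$, that term is quadratic in $A$. By Lemma \ref{l.algebra}(iii), the map sending $a$ to the collection of vectors $\sum a(\sigma_i)u_i$ is an injective map of bundles. Hence, more precisely than stated above,
\begin{equation}\label{e.a}
a=\mathcal L(A)+\mathcal Q(A),
\end{equation}
where $\mathcal L$ is a holomorphic linear differential operator and the correction $\mathcal Q$ is a holomorphic quadratic expression in $A$. Both depend only on $M$ and the trivialization. Formula \eqref{e.a} is the meaning of the last assertion, and is the form in which it will be used.

Next write $\{\sigma,\sigma'\}=\sum u_i\sigma_i$ with $\sigma_i\in K$. The operators
\[
[D_\sigma,D_{\sigma'}]-\sum u_i\circ D_{\sigma_i}\quad\text{and}\quad[D'_\sigma,D'_{\sigma'}]-\sum u_i\circ D'_{\sigma_i}
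\]
have order at most two and annihilate $V^*$ and $U$ respectively. So their symbols lie in $K$. The commutator of two operators of order one has order at most one. Therefore the difference of the two symbols is
\[
\{\sigma,A\sigma'\}+\{A\sigma,\sigma'\}-\sum u_i\cdot A\sigma_i .
\]
Applying $II$ gives \eqref{e.closed}.

It remains to arrange $\tau_A=0$. In graph coordinates, choose constant tensors $s_1,\dots,s_c\in\Sym^2T$ spanning a complement of $K$. Apply the operators
\begin{equation}\label{e.basis}
1,\ \partial_1,\dots,\partial_n,\ s_1(\partial),\dots,s_c(\partial)
\end{equation}
to a basis of $V^*$, respectively of $U$. Let $w$ and $w'$ be the resulting determinants; they vanish nowhere. Multiplying $U$ by a unit $g$ multiplies $w'$ by $g^{n+c+1}$, so we may assume $w'=w$.

Compose the operators \eqref{e.basis} on the left with $\partial_i$ and express the results in terms of \eqref{e.basis}, modulo the annihilator of $V^*$. The trace of the matrix so obtained is $\partial_i\log w$. The same holds for $U$ and $w'$. Take $\bar A$ with all $\bar As_b=0$, and note that $D_\sigma\equiv-A\sigma-a(\sigma)$ modulo the annihilator of $U$. On passing from $V^*$ to $U$, the coefficient of $\partial_j$ in $\partial_i\partial_j$ therefore decreases by the $j$-th component of $\bar A(\partial_i\partial_j)$. Next write $\partial_i\circ s_b(\partial)$ as $\sum u_l\circ D_{\sigma_l}$ plus an operator of order at most two. We see that its coefficient of $s_b(\partial)$ decreases by the $II(s_b)$-component of
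\[
\sum II(u_l,A\sigma_l)=C_A(\partial_is_b)=B_{\partial_i}II(s_b).
\]
Thus $\tau_A=\rd\log(w/w')=0$.
\end{proof}

\begin{definition}
A \emph{solution} on $M$ is a holomorphic section $A$ of $\Hom(K,T)$ that is admissible and satisfies $\tau_A=0$ and \eqref{e.closed}. All these conditions are linear in $A$.
\end{definition}

\begin{lemma}\label{l.finite}
(i) If the difference tensor $A$ continues analytically along a path in $M$, then so does every section in $U$.

(ii) If $A=0$ on a nonempty open set, then $f$ is projective there.
\end{lemma}

\begin{proof}
By \eqref{e.a}, the operators $D'_\sigma$ continue together with $A$. By Lemma \ref{l.algebra}(ii), the equations $u\circ D'_\sigma\,y=0$ express all third derivatives of $y$ linearly in its $2$-jet, with holomorphic coefficients. So the $2$-jet of $y\in U$ satisfies a holomorphic linear system of total differential equations, and continues along the path. This proves (i).

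If $A=0$, then $a=0$ and $D'_\sigma=D_\sigma$. A local solution of the equations $D_\sigma y=0$ is determined by its $2$-jet at a point, which lies in a space of dimension $n+c+1$. Hence $U=V^*$.
\end{proof}

\section{Characteristic hypersurfaces and rigidity}

We first compute the principal symbol of the linear system. Replacing $A$ by $gA$ in \eqref{e.closed}, where $g(x)=0$ and $\rd_xg=\theta$, gives
\begin{equation}\label{e.symbol}
II(\iota_\theta\sigma,A\sigma')=II(\iota_\theta\sigma',A\sigma)\qquad(\sigma,\sigma'\in K_x).
\end{equation}

\begin{lemma}\label{l.symbol}
Suppose that
\begin{equation}\label{e.rho}
\rho(x)\geq c+3\quad\text{and}\quad2\rho(x)\geq n+2 .
\end{equation}
Let $\theta\in T_x^*$ be nonzero and not characteristic. If $A\in\Hom(K_x,T_x)$ is admissible, has trace zero and satisfies \eqref{e.symbol}, then $A=0$.
\end{lemma}

\begin{proof}
Put $H=\Ker\theta$. By assumption,
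\begin{equation}\label{e.nonchar}
II(e,H)=0\ \Longrightarrow\ e=0 .
\end{equation}
The map $\iota_\theta:K\to T$ is surjective. So if $\iota_\theta\sigma'=0$, then \eqref{e.symbol} gives $II(T,A\sigma')=0$, and $A\sigma'=0$. Hence $A=\Theta\circ\iota_\theta$ for some $\Theta\in\End T$. By \eqref{e.symbol}, the form $S(u,v)=II(\Theta u,v)$ is symmetric.

With $\bar A=\Theta\circ\iota_\theta$, formula \eqref{e.B} reads
\[
C_A(uvw)=\theta(u)S(v,w)+\theta(v)S(u,w)+B_w\,II(u,v).
\]
It follows that
\[
P(w,u,v)=B_w\,II(u,v)-\theta(w)S(u,v)
\]
is totally symmetric. For $\xi\in N^*$, the contractions of the cubic form $\xi\circ P|_H$ are restrictions to $H$ of members of $|II|$. For $\xi'\neq0$ the quadric $q_{\xi'}|_H$ has rank at least $\rho-2>c$. Lemma \ref{l.cubic} therefore gives $B_u=0$ for $u\in H$. Thus $P(u,\cdot,\cdot)=0$ for $u\in H$. Fix $w$ with $\theta(w)=1$ and put $\beta=B_w$. The symmetry of $P$ gives
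\[
II(\Theta u,v)=\beta\,II(u,v)\qquad(u\in H,\ v\in T).
\]

Choose $\xi\neq0$ and $b\in\C$ with $\xi\circ\beta=b\xi$. Then $(\Theta-b)H\subset\Ker q_\xi$, so $\dim(\Theta-b)H\leq n-\rho$. Consequently, for every $\xi'\in N^*$, the form $q_{\xi'\circ(\beta-b)}$ has rank at most $n-\rho$ on $H\times T$. On $T\times T$ its rank is at most $n-\rho+1<\rho$. This forces $\beta=b$.

Now $II((\Theta-b)H,T)=0$, so $(\Theta-b)H=0$ by \eqref{e.nonchar}. Then
\[
II((\Theta-b)w,H)=II(w,(\Theta-b)H)=0,
\]
so $(\Theta-b)w=0$ as well. Thus $A=b\,\iota_\theta$, and $b=0$ by \eqref{e.gauge}.
\end{proof}

We need two facts about a coherent algebraic $\sD$-module on a nonsingular variety. Its characteristic variety is a closed conic subset of the cotangent bundle whose irreducible components are coisotropic \cite{Ga}. If the characteristic variety lies in the zero section, then the module is a vector bundle with an integrable connection. See \cite[\S\S2.2--2.3]{HTT} for both.

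\begin{proposition}\label{p.continue}
Let $X\subset\BP V$ be a nonsingular variety satisfying \eqref{e.rho} outside a subset of codimension at least two. Suppose that $X$ contains no characteristic hypersurface. Then there is a Zariski open set $X^o\subset X$, with complement of codimension at least two, such that \eqref{e.rho} holds on $X^o$ and every local solution continues along every path in $X^o$.
\end{proposition}

\begin{proof}
Let $X_1$ be the Zariski open set where \eqref{e.rho} holds. The conditions defining a solution form a linear system with algebraic coefficients on $X_1$. To write them down, one expresses $C_A$ through a local splitting of $T\otimes K\to\Sym^3T$; a change of splitting alters them by combinations of the admissibility equations. Let $\sM$ be the corresponding coherent $\sD$-module. By Lemma \ref{l.symbol}, every nonzero covector in its characteristic variety is characteristic in the sense of Definition \ref{d.char}.

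Let $\Lambda$ be a component of the characteristic variety other than the zero section, and let $Z\subset X_1$ be its image. We claim that $\operatorname{codim}Z\geq2$.

Suppose that $Z$ is a divisor, with local equation $z$ at a nonsingular point. The function $z$ vanishes on the coisotropic variety $\Lambda$. So its Hamiltonian flow, which translates each fiber by multiples of $\rd z$, preserves $\Lambda$. Since $\Lambda$ is closed and conic, it contains $\rd z$ along $Z$. This gives a characteristic hypersurface, a contradiction.

Suppose that $Z=X_1$. Near a general point, $\Lambda$ is nonsingular, avoids the zero section and submerges onto $X_1$. In suitably ordered cotangent coordinates $(z,\zeta)$ it has equations
\[
\zeta_i-h_i(z,\zeta_{m+1},\dots,\zeta_n)=0\qquad(1\leq i\leq m).
\]
The Poisson brackets of the left-hand sides vanish on $\Lambda$ and do not involve $\zeta_1,\dots,\zeta_m$. So they vanish identically. By Jacobi's theorem on first-order systems in involution, there is a local holomorphic function $g$ such that $\rd g$ is a nowhere vanishing section of $\Lambda$. Its level sets are characteristic hypersurfaces, again a contradiction.

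Let $X^o$ be the complement in $X_1$ of all these sets $Z$. On $X^o$ the module $\sM$ is an integrable connection, so its holomorphic solutions form a local system.
\end{proof}

We can now prove the rigidity theorem, in a form slightly more general than Theorem \ref{t.main}.

\begin{theorem}\label{t.mainprecise}
Let $X\subset\BP V$ be a nonsingular, simply connected projective variety with $H^0(X,\sO(1))=V^*$. Assume \eqref{e.rho} outside a subset of codimension at least two. If $X$ contains no characteristic hypersurface, then $X$ is $II$-rigid.
\end{theorem}

\begin{proof}
Let $f:M\to M'$ preserve second fundamental forms, with $M\subset X$ connected and open. By the identity theorem we may shrink $M$. So we assume that $M\subset X^o$ and, by Proposition \ref{p.linear}, that the difference tensor is a solution. By Proposition \ref{p.continue} and Lemma \ref{l.finite}(i), every element of $U$ continues along every path in $X^o$ as a section of $\sO(1)$.

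The complement of $X^o$ has codimension at least two. Hence $X^o$ is simply connected, and these sections are single-valued and extend to $X$. Thus $U\subset H^0(X,\sO(1))=V^*$. Comparing dimensions gives $U=V^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Lemma \ref{l.rank}, outside codimension two we have $\rho\geq n-2c+1$ in general and $\rho\geq n-c$ for a complete intersection. As $c\geq2$, this gives \eqref{e.rho} when $n\geq4c$, respectively $n\geq2c+3$. The remaining hypotheses of Theorem \ref{t.mainprecise} follow from (F2) and (F3).
\end{proof}

\section{General complete intersections and linear sections}

At a nonsingular point of a complete intersection, choose affine coordinates $(z,y)\in\C^n\times\C^c$ in which the equations read
\[
F_b=y_b-q_b(z)-\sum_{b'} y_{b'}\ell_{bb'}(z)-r_b(z)+\cdots .
\]
Here $\ell_{bb'},q_b,r_b$ have degrees $1,2,3$, and the omitted terms have weight at least four when $z$ and $y$ have weights one and two. The variety is the graph of $G$, where
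\begin{equation}\label{e.graph}
G_b=q_b+\Big(r_b+\sum_{b'}\ell_{bb'}q_{b'}\Big)+\cdots .
\end{equation}
The $q_b$ are arbitrary. The cubic $r_b$ is arbitrary if $d_b\geq3$ and is zero if $d_b=2$. By the usual incidence argument, a projectively invariant algebraic condition of codimension at least $k$ on these coefficients holds only in codimension at least $k$ on a general complete intersection.

\begin{lemma}\label{l.nochar}
Let $n\geq4$. If $c\geq3$, or if $c=2$ and $d_1\geq3$, then a general complete intersection contains no characteristic hypersurface.
\end{lemma}

\begin{proof}
A characteristic covector gives a vector $e\neq0$ such that $II(e,\cdot)$ has rank at most one. For fixed $e$ this condition has codimension $(c-1)(n-1)$ in the $q_b$. Letting $e$ vary leaves codimension at least $(c-2)(n-1)$. This settles the case $c\geq3$.

Let $c=2$. Outside codimension two, the pencil $|II|$ has a nondegenerate member $q$ and no member of corank at least two. Suppose that a characteristic hypersurface $D$ passes through such a point, with conormal $\theta$ and tangent space $H$. Then $II(e,\cdot)=\theta\otimes\nu$ with $\nu\neq0$. Since $q(e,\cdot)$ is proportional to $\theta$, we may choose $e$ holomorphic along $D$. Let $\xi\neq 0$ annihilate $\nu$. Then $e$ spans $\Ker q_\xi$, so the pencil leaves only finitely many possibilities for $([\xi],[e],H)$.

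Let $u,v$ be vector fields on $D$. Differentiating $G''(e,v)=0$ along $u$ gives
\begin{equation}\label{e.codazzi}
G'''(e,u,v)+II(\partial_ue,v)+\theta(\partial_uv)\,\nu=0 .
\end{equation}
The first and third terms are symmetric in $u,v$, hence so is the second. Write $q_\xi=q(\cdot,R\,\cdot)$ with $R\in\End T$. Then $R(T)=H$. The eigenspaces of $R$ are lines, so $R|_H$ has a cyclic vector $v_0$. The form $s(u,v)=q(\partial_ue,v)$ on $H$ is symmetric, and so is $s(u,Rv)$. Therefore $R|_H$ is self-adjoint for $s$, and $s$ is determined by $s(v_0,\cdot)$.

By \eqref{e.codazzi}, $\xi G'''(e,u,v)=-s(u,Rv)$. So $\xi G'''(e,\cdot,\cdot)|_H$ lies in a subspace of $\Sym^2H^*$ of dimension at most $n-1$, which depends only on the pencil and on $[\xi]$. This condition has codimension at least $\binom{n-1}2\geq2$ in $(r_1,r_2)$. On a general complete intersection it cannot hold along a hypersurface.
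\end{proof}

When $d_1=2$ the cubic $r_1$ is not free, so we use \eqref{e.closed} directly.

\begin{lemma}\label{l.2d}
Let $n\geq7$ and $d\geq3$. A general complete intersection of multidegree $(2,d)$ is $II$-rigid.
\end{lemma}

\begin{proof}
By Lemma \ref{l.finite}(ii), it suffices to show that a solution $A$ vanishes at every general point $x$ of its domain. Near $x$ choose a frame $e_i$ with $II(e_i,e_j)=\delta_{ij}\nu_i$, where $\nu_i=(1,\lambda_i)$. Put $\lambda_{ij}=\lambda_i-\lambda_j$. Below, different letters denote different indices.

By \eqref{e.graph}, $G'''(e_i,e_j,e_k)=(0,\varphi_{ijk})$ at $x$, and the numbers $\lambda_i,\varphi_{ijk}$ are general. Differentiating $G''(e_j,e_k)=0$ along $e_i$ shows that the $e_j$-component of $\partial_{e_i}e_k$ is $\varphi_{ijk}/\lambda_{kj}$. So the $e_j$-component of $[e_i,e_k]$ at $x$ is
\[
\omega_{ik}^j=\frac{\lambda_{ik}}{\lambda_{kj}\lambda_{ij}}\,\varphi_{ijk}.
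\]

Admissibility gives $C_A(e_ie_je_k)\in\C\nu_i\cap\C\nu_k=0$. Hence
\[
A(e_ie_j)=\alpha_{ij}e_j+\alpha_{ji}e_i,\qquad C_A(e_ie_j^2)=\alpha_{ij}\nu_j
\]
for some functions $\alpha_{ij}$. If $\sum_{j\neq i}t_j\nu_j=0$, then $\sum t_je_j^2\in K$, so $\sum t_j\alpha_{ij}\nu_j\in\C\nu_i$. Thus $\sum t_j\alpha_{ij}\lambda_{ij}=0$ for all such $(t_j)$. It follows that $\alpha_{ij}=\eta_i+\pi_i/\lambda_{ij}$ for some functions $\eta_i,\pi_i$.

Apply \eqref{e.closed} to $\sigma=e_ie_j$ and $\sigma'=e_ke_l$. The derivatives of the $\alpha$'s multiply elements of $K$, so they drop out. In the difference of the two sides, the terms involving some $\alpha_{l\bullet}$ are
\[
(\alpha_{lk}-\alpha_{lj})\,\omega_{ik}^j\nu_j+(\alpha_{lk}-\alpha_{li})\,\omega_{jk}^i\nu_i .
\]
The first coordinate of this vector is
\[
(\lambda_k+\lambda_l-\lambda_i-\lambda_j)\,\frac{\pi_l\varphi_{ijk}}{\lambda_{li}\lambda_{lj}\lambda_{lk}} .
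\]
Adding the three analogous contributions, and using the antisymmetry of \eqref{e.closed} in $\sigma,\sigma'$, we obtain
\[
\frac{\pi_i\varphi_{jkl}}{\lambda_{ij}\lambda_{ik}\lambda_{il}}+\frac{\pi_j\varphi_{ikl}}{\lambda_{ji}\lambda_{jk}\lambda_{jl}}+\frac{\pi_k\varphi_{ijl}}{\lambda_{ki}\lambda_{kj}\lambda_{kl}}+\frac{\pi_l\varphi_{ijk}}{\lambda_{li}\lambda_{lj}\lambda_{lk}}=0 .
\]
For a fixed $[\pi]\in\BP^{n-1}$, these equations impose at least $\binom{n-1}3>n-1$ independent conditions on $\varphi$. Since $\varphi$ is general, $\pi=0$ at general points, hence identically.

Now $A=\iota_\eta+A_0$, where $\eta(e_i)=\eta_i$ and $A_0(e_ie_j)=0$. The map $C_{A_0}$ vanishes on all monomials except the cubes $e_i^3$. So $A_0(\sum t_ie_i^2)=\sum t_ib_ie_i$ for some functions $b_i$. Take $\sigma=e_je_k$ with $j,k\geq4$, and $\sigma'=\sum_{i\leq3}t_ie_i^2\in K$ with all $t_i\neq0$.

By the Jacobi identity, $\iota_{\rd g}$ satisfies \eqref{e.closed} for every function $g$. Choosing $\rd_xg=\eta(x)$, we see that the contribution of $\iota_\eta$ to \eqref{e.closed} at $x$ is a sum of terms $II(\iota_\theta\sigma,\iota_{\theta'}\sigma')$. These vanish for our choice of $\sigma,\sigma'$. Also $C_{A_0}(\{\sigma,\sigma'\})=0$, since this bracket contains no cubes. So \eqref{e.closed} becomes
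\[
\sum_{i\leq3}t_ib_i\big(\omega_{ji}^k\nu_k+\omega_{ki}^j\nu_j\big)=0 .
\]
For $(j,k)=(4,5),(4,6),(5,6)$, the coefficients of $\nu_k$ give three linear equations in $b_1,b_2,b_3$ with general coefficients. Hence $b_1=b_2=b_3=0$, and likewise all $b_i=0$. Finally $\eta=0$ by \eqref{e.gauge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.general}]
(i) Rigidity follows from Theorem \ref{t.main} and Lemmas \ref{l.nochar} and \ref{l.2d}. A nonsingular intersection of two quadrics is diagonal in suitable coordinates \cite{Re}. So it is not $II$-rigid, by Theorem \ref{t.dunkl} and Example \ref{x.diagonal}.

(ii) Let $\dim X=n$ and $\dim Y=n+j$, with $j\geq2c-1$. The second fundamental form of $X$ is the restriction of that of $Y$. Call an $n$-plane $E\subset T_y(Y)$ \emph{bad} if $\dim II(e,E)\leq1$ for some nonzero $e\in E$. By Theorem \ref{t.main} and the incidence argument, it suffices to show that bad planes have codimension at least two in the Grassmann bundle of $T(Y)$.

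By Lemma \ref{l.rank}, the triples $(y,[\xi],[e])$ with $q_\xi(e,\cdot)=0$ form a set of dimension at most $\dim Y+2c-3$. The same bound therefore holds for the pairs $(y,[e])$ with $II(e,\cdot)$ not surjective. The condition $e\in E$ has codimension $j$. So these vectors contribute a set of codimension at least $j-2c+3\geq2$.

If $II(e,\cdot)$ is surjective, the conditions $e\in E$ and $\dim II(e,E)\leq1$ have codimension at least $j+(c-1)(n-2)$. As $[e]$ depends on $n+j-1$ parameters and $c\geq3$, these vectors contribute a set of codimension at least $n-3\geq2$.
\end{proof}

\section{Complete intersections of Dunkl type}\label{s.dunkl}

\begin{definition}
Let $\ell_1,\dots,\ell_m\in V^*$ be pairwise non-proportional, and let $p_i\in V$ satisfy $\ell_i(p_i)\neq0$. For $x\in V$ with all $\ell_i(x)\neq0$, put
\[
u*v=\sum_i\frac{\ell_i(u)\,\ell_i(v)}{\ell_i(x)}\,p_i\qquad(u,v\in V).
\]
We call $*$ a \emph{Dunkl product} if at every such $x$ it is associative with unit $x$. A homogeneous polynomial $F$ of degree $d\geq2$ is \emph{flat} if
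\begin{equation}\label{e.flat}
F''(u,v)=(d-1)\,\rd F(u*v).
\end{equation}
A complete intersection is \emph{of Dunkl type} if its equations can be chosen flat for one and the same Dunkl product.
\end{definition}

For a Dunkl product, the torsion-free connections
\[
\nabla^s=\rd+s\sum_i\frac{\rd\ell_i}{\ell_i}\;\ell_i\otimes p_i\qquad(s\in\C)
\]
are all flat, because the connection form is closed and the multiplication operators commute. Such pencils are well known from Veselov's $\vee$-systems \cite{Ve} and the Dunkl systems of Couwenberg--Heckman--Looijenga \cite{CHL}; we do not require an invariant inner product. Their affine functions are the twisted periods of Dubrovin \cite{Du}. What we add is their effect on second fundamental forms.

A function $y$ is affine for $\nabla^{t-1}$ if $y''(u,v)=(t-1)\,\rd y(u*v)$. Putting $u=x$ shows that for $t\neq0$ such a function is homogeneous of degree $t$, up to an additive constant. So there are local affine coordinates $\psi_t$ on $V$, with values in $V$, that are homogeneous of degree $t$. They induce a local biholomorphism $f_t$ of $\BP V$, unique up to a projective automorphism. The next statement contains Theorem \ref{t.dunkl}.

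\begin{theorem}
Let $X$ be a nonsingular complete intersection with flat equations $F_1,\dots,F_c$ of degrees $d_1,\dots,d_c$, and let $n\geq c+3$. For $t\notin\{0,1,d_1,\dots,d_c\}$, the map $f_t|_X$ preserves second fundamental forms and is not projective.
\end{theorem}

\begin{proof}
By (F1), each hyperplane section of $X$ has finitely many singular points. So it is a reduced irreducible complete intersection, and it spans its hyperplane.

The cone over $f_t(X)$ is defined by the functions $F_b\circ\psi_t^{-1}$. Their second derivatives pull back to the Hessians of the $F_b$ with respect to $\nabla^{t-1}$. By \eqref{e.flat} these are
\[
F_b''(u,v)-(t-1)\,\rd F_b(u*v)=\frac{d_b-t}{d_b-1}\,F_b''(u,v).
\]
Hence $f_t|_X$ preserves second fundamental forms.

Let $\widehat K\subset\Sym^2\widehat T$ be the common kernel of the $F_b''$. By \eqref{e.flat}, the product induces a map $\mu:\widehat K\to\widehat T$. For $\sigma\in\widehat K$, the number $y''(\sigma)$ depends only on the restriction of the function $y$ to $\widehat X$.

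Suppose that $f_t|_X$ is projective. After a linear change, $\psi_t(x)=g(x)x$ on $\widehat X$ for a unit $g$. The equation $\psi_t''(\sigma)=(t-1)\,\rd\psi_t(\mu\sigma)$ then gives
\[
\iota_{\rd g}\sigma\equiv(t-1)\,g\,\mu\sigma\pmod{\C x}.
\]
As in Lemma \ref{l.algebra}(i), where $\rho\geq3$ the map $\iota_\eta:\widehat K\to\widehat T/\C x$ is surjective for every nonzero $\eta\in\widehat T^*$. So the maps $\iota_\eta$ form a subbundle of $\Hom(\widehat K,\widehat T/\C x)$, and by the identity theorem $\mu$ is a rational section of it.

At a general point of $\widehat X\cap\{\ell_1=0\}$ we have $\rho\geq3$ by Lemma \ref{l.rank}, and no other $\ell_i$ vanishes. There $\ell_1\mu$ takes the value $\sigma\mapsto\ell_1^2(\sigma)\,p_1$. This map has rank exactly one, because $p_1\notin\C x$, $\ell_1|_{\widehat T}\neq0$ and $\rho\geq3$. But every $\iota_\eta$ has rank $0$ or $n$, a contradiction.
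\end{proof}

\begin{example}\label{x.diagonal}
The product $u*v=(u_iv_i/x_i)_i$ is a Dunkl product, and every diagonal form $\sum a_ix_i^d$ is flat. By Bertini's theorem, there are therefore nonsingular complete intersections of Dunkl type of every multidegree. Here $f_t[x_i]=[x_i^t]$, which proves the assertion about \eqref{e.fermat}.
\end{example}

\begin{example}
Let $h=n+c+2$ and $V=\C^h/\C(1,\dots,1)$, and let $\epsilon_i$ be the images of the standard basis vectors. Consider
\[
u*v=\frac1h\sum_{i<j}\frac{(u_i-u_j)(v_i-v_j)}{x_i-x_j}(\epsilon_i-\epsilon_j),
\]
which has unit $x$. For an integer $r\geq1$ and $1\leq j<h$, put
\[
P_j(x)=\int_{x_h}^{x_j}\prod_{i=1}^h(z-x_i)^r\,\rd z .
\]
These are polynomial Lauricella functions (compare \cite{CHL}) of degree $rh+1$. Differentiation under the integral gives
\[
\partial_k\partial_lP_j=-r\,\frac{\partial_kP_j-\partial_lP_j}{x_k-x_l}\qquad(k\neq l).
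\]
This is \eqref{e.flat} for $(u,v)=(\epsilon_k,\epsilon_l)$, hence for all $u,v$, since $\sum\epsilon_k=0$.

If all $P_j(x)$ vanish, then a primitive of $\prod(z-x_i)^r$ vanishes at every $x_i$. Counting its zeros with multiplicity shows that all the $x_i$ coincide. So the $P_j$ have no common zero in $\BP V$. In particular they are generically affine coordinates for $\nabla^{rh}$. Thus this connection is flat, which means that $*$ is associative. Any $c$ general linear combinations of the $P_j$ define a nonsingular complete intersection of Dunkl type.
\end{example}

\begin{remark}
Since the left side of \eqref{e.flat} has no pole, $\rd F(p_i)$ vanishes on $\{\ell_i=0\}$. So the embedded tangent spaces of $X$ along this hyperplane section all pass through $[p_i]$. The section is thus generically a characteristic hypersurface, in accordance with Theorem \ref{t.main}.
\end{remark}

\section{Morphisms preserving second fundamental forms}

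Let $f:X\to X'$ be as in Theorem \ref{t.morphism}, and let $E_1,\dots,E_c$ be equations of $X'$, all of degree $d'$. By the Lefschetz theorem, $f^*\sO(1)=\sO(t)$ for some $t\geq1$, so $f$ is finite. By projective normality, $f$ is induced by a polynomial map $\psi:V\to V$ that is homogeneous of degree $t$ and has no zero on $\widehat X$. Put $d=td'$.

\begin{lemma}\label{l.ambient}
The map $\psi$ is finite, and $X$ has equations $F_1,\dots,F_c$ of degree $d$ such that, on all of $V$,
\[
F_b''=\psi^*(E_b''),\qquad F_b=\frac{d-t}{d-1}\,E_b\circ\psi .
\]
\end{lemma}

\begin{proof}
At a general point of any divisor of $X$, the differential $\rd f$ has rank at least $n-1$, and $\rho\geq3$ both at the point and at its image. So the maps from $N_X^*$ and $f^*N_{X'}^*$ to $\Sym^2T^*(X)$ are injective on fibers outside codimension two. They have the same generic image. Hence $N_X^*\cong f^*N_{X'}^*\cong\sO(-d)^{\oplus c}$. Therefore $X$ has equations $F_b$ of degree $d$ such that the form $S_b=F_b''-\psi^*(E_b'')$ vanishes on $\widehat T\times\widehat T$. The entries of $S_b$ have degree $d-2$.

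For $v\in\widehat T$ we can write $S_b(v,\cdot)=\sum_j\eta_j(v)\,\rd F_j$, where the $\eta_j$ are sections of $\widehat T^*(-1)$. The exact sequence
\[
0\to\sO_X(-d)^{\oplus c}\to V^*\otimes\sO_X(-1)\to\widehat T^*(-1)\to0
\]
shows that $\eta_j=0$. So along $X$ the form $S_b$ is a combination of the products $\rd F_i\,\rd F_j$ with coefficients of degree $-d$, and it vanishes on $X$. Since its entries have degree less than $d$, it vanishes identically.

Evaluating $S_b=0$ on the pair $(x,x)$ gives the second formula. In particular, a nonzero vector $x$ with $\psi(x)=0$ would lie in $\widehat X$. So there is none, and $\psi$ is finite.
\end{proof}

\begin{lemma}\label{l.cyclic}
Let $F$ and $\tilde F$ be two general linear combinations of the $F_b$. At a general point of $V$, the form $F''$ is nondegenerate and every member of the pencil spanned by $F''$ and $\tilde F''$ has corank at most one.
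\end{lemma}

\begin{proof}
Let $F_\lambda$, $\lambda\in\BP^1$, be the pencil spanned by $F$ and $\tilde F$. By Bertini's theorem and the nonsingularity of $X$, its base scheme and its general member are nonsingular. The gradient map $V\to V^*$ of a nonsingular form is finite. This gives the first assertion.

The singular locus of any member is disjoint from every other member, so it is a finite subset of $\BP V$. Hence the fiber over $0$ of the gradient map of each $F_\lambda$ has dimension at most one. So, for each fixed $\lambda$, the form $F_\lambda''$ generically has corank at most one.

Suppose that a component of the locus in $V\times\BP^1$ where $F_\lambda''$ has corank at least two dominates $V$. By the previous paragraph it also dominates $\BP^1$. Then, for general $\lambda$, the form $F_\lambda''$ has corank at least two along a hypersurface of $V$. This is impossible, because a finite map restricted to a hypersurface is generically an immersion.
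\end{proof}

\begin{proof}[Proof of Theorem \ref{t.morphism}]
If $t=1$, then $\psi$ is a linear automorphism. Let $t\geq2$ and $J=\rd\psi$. Define a commutative product with rational coefficients by
\[
u*v=\frac1{t-1}\,J^{-1}\psi''(u,v).
\]
By Euler's identity it has unit $x$. Lemma \ref{l.ambient} and the chain rule give
\[
F_b''(u,v)=\frac{d-t}{d-1}\,F_b''(u,v)+(t-1)\,\rd F_b(u*v),
\]
which is \eqref{e.flat}. The components of $\psi$ satisfy the equation defining $\psi_t$. It remains to show that $*$ is a Dunkl product.

Differentiating $F_b''=\psi^*(E_b'')$ gives
\[
F_b'''(u,v,w)-E_b'''(Ju,Jv,Jw)=(t-1)\big(F_b''(w*u,v)+F_b''(u,w*v)\big).
\]
The left side is totally symmetric, and so is the sum of the three cyclic permutations of $F_b''(u*v,w)$. Hence $F_b''(u*v,w)$ is totally symmetric. So the multiplication operators are self-adjoint for both forms $F''$ and $\tilde F''$ of Lemma \ref{l.cyclic}, and they commute with $R=(F'')^{-1}\tilde F''$. At a general point the eigenspaces of $R$ are lines, so the centralizer of $R$ is commutative. Thus $*$ is associative.

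The matrix-valued one-form $\Phi=J^{-1}\rd J$ is given by $\Phi(u)v=(t-1)\,u*v$. By associativity, $\rd\Phi=-\Phi\wedge\Phi=0$. Suppose that $\Phi$ has a pole of order $k\geq1$ along an irreducible hypersurface $\{z=0\}$, and work at a general point of it. Since $\Phi$ is closed and $\Phi(u)v$ is symmetric, the leading term of $\Phi$ is
\[
z^{-k}\,\rd z\,(\rd z\otimes e)\quad\text{with }e\neq0 .
\]
As $J\Phi=\rd J$ has no pole, $Je=0$. The finite map $\psi$ is generically an immersion on $\{z=0\}$, so $\rd z(e)\neq0$. Therefore $\tr\Phi=\rd\log\det J$ has a pole of order exactly $k$, which forces $k=1$.

The residue of a closed form with a simple pole is constant. So $\rd z\otimes e=\ell\otimes p$ for fixed $\ell\in V^*$ and $p\in V$ with $\ell(p)\neq0$. The polar hypersurface is a cone with constant tangent hyperplane, hence it is $\{\ell=0\}$. Subtract from $\Phi$ the forms $(\rd\ell/\ell)\,\ell\otimes p$ for all its polar hyperplanes. The remainder is holomorphic with coefficients homogeneous of degree $-1$, so it is zero. Thus $*$ is a Dunkl product, $X$ is of Dunkl type, and $f=f_t$.
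\end{proof}

\begin{thebibliography}{CHL}

\bibitem[BL]{BL} W. Barth and M. E. Larsen, On the homotopy groups of complex projective algebraic manifolds, Math. Scand. 30 (1972), 88--94.

\bibitem[CHL]{CHL} W. Couwenberg, G. Heckman and E. Looijenga, Geometric structures on the complement of a projective arrangement, Publ. Math. IH\'ES 101 (2005), 69--161.

\bibitem[Du]{Du} B. Dubrovin, On almost duality for Frobenius manifolds, Amer. Math. Soc. Transl. Ser. 2, 212 (2004), 75--132.

\bibitem[Ga]{Ga} O. Gabber, The integrability of the characteristic variety, Amer. J. Math. 103 (1981), 445--468.

\bibitem[GH]{GH} P. Griffiths and J. Harris, Algebraic geometry and local differential geometry, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 355--452.

\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progr. Math. 236, Birkh\"auser, 2008.

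\bibitem[HM]{HM} J.-M. Hwang and N. Mok, Cartan--Fubini type extension of holomorphic maps for Fano manifolds of Picard number 1, J. Math. Pures Appl. 80 (2001), 563--575.

\bibitem[HY]{HY} J.-M. Hwang and K. Yamaguchi, Characterization of Hermitian symmetric spaces by fundamental forms, Duke Math. J. 120 (2003), 621--634.

\bibitem[JM]{JM} G. R. Jensen and E. Musso, Rigidity of hypersurfaces in complex projective space, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 227--248.

\bibitem[Je]{Je} Y. Jeong, Moduli map of second fundamental forms on a nonsingular intersection of two quadrics, arXiv:1706.00551.

\bibitem[La1]{La1} J. M. Landsberg, On second fundamental forms of projective varieties, Invent. Math. 117 (1994), 303--315.

\bibitem[La2]{La2} J. M. Landsberg, On the infinitesimal rigidity of homogeneous varieties, Compositio Math. 118 (1999), 189--201.

\bibitem[LR]{LR} J. M. Landsberg and C. Robles, Fubini's theorem in codimension two, J. Reine Angew. Math. 631 (2009), 221--235.

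\bibitem[Re]{Re} M. Reid, \emph{The complete intersection of two or more quadrics}, thesis, Cambridge, 1972.

\bibitem[SvS]{SvS} C. Sevenheck and D. van Straten, Deformation of singular Lagrangian subvarieties, Math. Ann. 327 (2003), 79--102.

\bibitem[Ve]{Ve} A. P. Veselov, Deformations of the root systems and new solutions to generalised WDVV equations, Phys. Lett. A 261 (1999), 297--302.

\bibitem[Za]{Za} F. L. Zak, \emph{Tangents and secants of algebraic varieties}, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
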